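\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Banach spaces without monotone basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable real Banach space has an equivalent norm, arbitrarily close to the given one, in which it contains no monotone basic sequence, not even one of length three. Thus the constant $1+\eps$ in Mazur's theorem on basic sequences cannot be replaced by $1$. More generally, in the new norm a contraction on any subspace is the identity as soon as it fixes two linearly independent vectors. For spaces isomorphic to $\ell_2$ we obtain a uniformly convex $C^2$ norm in which this holds for all subspaces of all quotients. The proof is a construction of norms for which no three-dimensional subspace has a norm-one projection of rank two. The statement about contractions then follows by the averaging argument of Dor, Gleit and Lazar, in the form recently given by Kobos.
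\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A finite or infinite sequence $(x_i)$ of non-zero vectors of $X$ is called \emph{basic} if there is a constant $K$ such that
$$\Big\|\sum_{i=1}^{m} a_ix_i\Big\|\leq K\Big\|\sum_{i=1}^{n} a_ix_i\Big\|$$
for all $m\leq n$ and all scalars $a_i$. It is called \emph{monotone} if one can take $K=1$, that is, if all its partial sum projections have norm one. Throughout the paper subspaces are closed, a \emph{plane} is a two-dimensional subspace, and a \emph{contraction} is a linear operator of norm at most $1$.

One of the first results of the theory of bases, stated in Banach's book and attributed to Mazur, says that every infinite-dimensional Banach space contains an infinite basic sequence. Its proofs give $K\leq1+\eps$ for any prescribed $\eps>0$, and the norms of the partial sum projections can be made to tend to $1$ as fast as one wishes; see \cite{bp,day}, \cite[Theorem~1.a.5]{lt} and the monograph \cite{singer}. These proofs leave the isometric problem open:
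\begin{center}
\emph{Does every infinite-dimensional Banach space contain\\ an infinite monotone basic sequence?}
\end{center}
The theorem of Johnson and Rosenthal \cite{jr}, by which every separable infinite-dimensional space has an infinite-dimensional quotient with a basis, leads to the same problem for quotients.

Many spaces with few norm-one projections are known. Bohnenblust \cite{bohnenblust} found finite-dimensional spaces in which the only norm-one projection of rank greater than one is the identity. Bosznay and Garay \cite{bg} showed that this is the typical behaviour in each dimension $n\geq3$. Gleit and Lazar \cite{gl} for matrix spaces, and recently Kobos \cite{kobos} for suitable spaces of every dimension $n\geq 3$, bounded the norms of all hyperplane projections from below by an absolute constant greater than $1$. In infinite dimensions, Gurarii \cite{gurarii} constructed a separable space without a monotone basis, and Enflo \cite{enflo} one in which the constants of all bases stay away from $1$. In Pisier's space \cite{pisier} the norms of finite-rank projections even tend to infinity with the rank.

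All these results concern projections defined on the whole space. The problem above is of a different nature, because the subspace may be chosen freely. The closest hereditary result that we know is due to Odell and Schlumprecht \cite{os}. They constructed a space in which no infinite basic sequence is close to being \emph{bimonotone}, so that the obstruction lies in the tail projections. By Mazur's theorem, no such obstruction with a uniform gap can exist for the partial sum projections. To the best of our knowledge, no infinite-dimensional space without an infinite monotone basic sequence was known. The purpose of this paper is to show that every separable space is arbitrarily close to one.

Borrowing a term from \cite{ew,kobos}, we call $X$ \emph{hereditarily shady} if no three-dimensional subspace of $X$ admits a norm-one projection of rank two. Such a space contains no monotone basic sequence of length three. We say that a norm $\|\cdot\|'$ is \emph{$\eps$-close} to $\|\cdot\|$ if $\|x\|\leq\|x\|'\leq(1+\eps)\|x\|$ for all $x$. Our main result answers the problem in the negative.

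\begin{thm}\label{thmmain}
Let $X$ be a separable real Banach space and let $\eps>0$. Then $X$ has a hereditarily shady norm which is $\eps$-close to the given one. In this norm, for every subspace $Y\subseteq X$, every contraction $T:Y\to Y$ fixing two linearly independent vectors is the identity. In particular, no subspace of dimension at least three has a monotone basis.
\end{thm}

Two fixed vectors are needed here, since the Hahn--Banach theorem provides a norm-one projection onto every line. For Hilbert space we can treat subspaces and quotients at the same time, and with a much more regular norm. This settles the problem for quotients as well.

\begin{thm}\label{thmquot}
Let $X$ be isomorphic to the real space $\ell_2$ and let $\eps>0$. Then $X$ has a uniformly convex norm, of class $C^2$ away from the origin and $\eps$-close to the given one, in which every quotient of $X$ is hereditarily shady. In particular, no subspace of a quotient of $X$ of dimension at least three has a monotone basis.
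\end{thm}

In reflexive spaces the rigidity in Theorem~\ref{thmmain} is stable under small perturbations, and it extends to non-linear maps.

\begin{thm}\label{thmrefl}
If $X$ is separable and reflexive, then the norm in Theorem~\ref{thmmain} can be chosen so that the following hold for every subspace $Y\subseteq X$ with $\dim Y\geq3$.
\begin{enumerate}
\item[(a)] If $T_n:Y\to Y$ are bounded linear operators with $\limsup_n\|T_n\|\leq1$, and $T_nx\to x$ for two linearly independent vectors $x$, then $T_ny\to y$ for every $y\in Y$.
\item[(b)] Every $1$-Lipschitz map $T:Y\to Y$ with three non-collinear fixed points is the identity.
\end{enumerate}
\end{thm}

To pass from projections to contractions we use the averaging argument of \cite{kobos}, which goes back to \cite{gl} and to an idea credited there to Dor. In \cite{kobos} everything is reduced to spaces of a fixed small dimension, and Ces\`aro means transfer the absence of norm-one projections to all contractions with a large fixed space. Our argument also involves spaces of a fixed small dimension. However, the reduction in \cite{kobos} passes through $1$-complemented copies of a few model spaces, and such copies are exactly what we have to exclude. We observe that the averaging argument needs no complementation if \emph{all} three-dimensional subspaces can serve as models. The new ingredient is a way to achieve this, although the family of these subspaces is not compact. We add to the square of the norm a lacunary series, in which countably many test functions recur at finer and finer scales. A norm-one projection gives an exact identity along a curve, and this identity can be examined at each scale separately. Perturbations by rapidly decreasing non-smooth terms were used for a different isometric problem by Read \cite{read}. The series in the proof of Theorem~\ref{thmquot} is modelled on the Weierstrass function.

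The three theorems are proved in Sections~\ref{secmain}, \ref{secquot} and~\ref{secrefl}. Section~\ref{secconcl} discusses their sharpness and the non-separable case.

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

We start with the hereditary form of the averaging argument in \cite[Lemma~2.1]{kobos}. We write $I$ for the identity operator and $\fix(T)$ for the set of fixed points of a map $T$.

\begin{lem}\label{lemfix}
For a real Banach space $X$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ is hereditarily shady.
\item[(ii)] If $E\subseteq X$ is a plane and $z\in X$ satisfies
\begin{equation}\label{orth}
\|e+z\|\geq\|e\|\qquad\text{for all } e\in E,
\end{equation}
then $z=0$.
\item[(iii)] If $Y\subseteq X$ is a subspace and $T:Y\to Y$ is a contraction with $\dim\fix(T)\geq2$, then $T=I$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that \eqref{orth} holds with $z\neq0$. Then $z\notin E$, as otherwise we could take $e=-z$. By homogeneity,
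\begin{equation}\label{orth2}
\|e+sz\|\geq\|e\|\qquad\text{for all } e\in E,\ s\in\R.
\end{equation}
Hence $e+sz\mapsto e$ is a norm-one projection of rank two on $E\oplus\R z$. This shows that (i) implies (ii).

Assume (ii), let $T$ be as in (iii), and choose a plane $E\subseteq\fix(T)$. Fix $y\in Y$ and put $z=y-Ty$. The Ces\`aro means $S_N=\frac1N\sum_{k=0}^{N-1}T^k$ are contractions, and for $e\in E$ we have
$$S_N(e+z)=e+\frac{y-T^Ny}{N}\longrightarrow e .$$
Therefore \eqref{orth} holds, so $z=0$ and $Ty=y$. Finally, (i) is a special case of (iii).
\end{proof}

Next we choose the test functions. Suppose that a sequence $(v_m)\subseteq X^*$ separates the points of $X$ and satisfies
\begin{equation}\label{defq}
q(x):=\sum_{m=1}^\infty v_m(x)^2\leq\|x\|^2\qquad\text{for all } x\in X.
\end{equation}
Then $q$ comes from the inner product $\langle x,y\rangle=\sum_m v_m(x)v_m(y)$. For $u\in X^*$ and $x\neq0$ let
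$$\psi_u(x)=\frac{u(x)^2}{q(x)}.$$
The derivative of a function $f$ at $x$ in the direction $h$ is denoted by $f'(x)h$.

\begin{lem}\label{lemtest}
There is a sequence $(u_n)\subseteq X^*$, with $u_n^2\leq q$ for all $n$, which has the following property. For any linearly independent $x,y,z\in X$ there is a functional $u$, equal to $u_n$ for infinitely many $n$, such that
$$\psi_u'(x)y\neq0\qquad\text{and}\qquad\psi_u'(x)z\neq0 .$$
\end{lem}

\begin{proof}
Consider the functionals $(\sum_m a_m^2)^{-1/2}\sum_m a_mv_m$, where $(a_m)$ is a non-zero, finitely supported sequence of integers. Let $(u_n)$ list each of them infinitely many times. The Cauchy--Schwarz inequality gives $u_n^2\leq q$. A direct computation shows that
$$\psi_u'(x)h=\frac{2u(x)u(h^\perp)}{q(x)},\qquad\text{where } h^\perp=h-\frac{\langle h,x\rangle}{q(x)}\,x .$$
The vectors $x$, $y^\perp$, $z^\perp$ are non-zero, so there are indices $i,j,l$ for which $v_i(x)$, $v_j(y^\perp)$ and $v_l(z^\perp)$ are non-zero. The values of $v_i+kv_j+k^2v_l$ at these three vectors are non-zero polynomials in $k$. For a large positive integer $k$ none of them vanishes, and we take for $u$ the normalization of this functional.
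\end{proof}

The following lemma is the core of the proof. We create small corners of the unit ball along many level sets of the functions $\psi_{u_n}$. None of these level sets contains a plane, so a plane can meet each of them in at most two lines.

\begin{lem}\label{lemcorner}
Let $X$ be a real Banach space whose norm is G\^ateaux differentiable away from the origin, and suppose that a countable subset of $X^*$ separates the points of $X$. Then for every $\eta>0$ there is a convex function $p:X\to\R$, with $p(sx)=s^2p(x)$ and $0\leq p(x)\leq\eta\|x\|^2$ for all $x\in X$ and $s\in\R$, such that the norm $(\|x\|^2+p(x))^{1/2}$ is hereditarily shady.
\end{lem}

\begin{proof}
After rescaling the separating functionals we may assume \eqref{defq}. Let $(u_n)$ be given by Lemma~\ref{lemtest}. For $n\geq1$ and $1\leq j\leq n!$ put
$$Q_{n,j}=u_n^2-\frac{j}{n!}\,q,\qquad p_n=\frac1{n!}\sum_{j=1}^{n!}\max\Big\{u_n^2,\ \frac j{n!}\,q\Big\}.$$
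Each $p_n$ is convex, even and $2$-homogeneous, and $0\leq p_n\leq q$. Define $\eps_1=\eta/2$ and $\eps_{n+1}=\eps_n/(n+1)!$. Then $\sum_n\eps_n\leq\eta$ and
\begin{equation}\label{tail}
\sum_{m>n}\eps_m\leq\frac{2\eps_n}{(n+1)!}.
\end{equation}
Let $p=\sum_n\eps_np_n$ and $F(x)=\|x\|^2+p(x)$. The function $F^{1/2}$ is the gauge of the symmetric convex set $\{F\leq1\}$, so it is an equivalent norm.

Assume that this norm is not hereditarily shady. Then there are a plane $E$ and a vector $z\notin E$ such that $F(e+sz)\geq F(e)$ for all $e\in E$ and $s\in\R$. Let $x,y$ be a basis of $E$, put $\gamma(t)=x+ty$, and choose $u$ for $x,y,z$ by Lemma~\ref{lemtest}. By continuity there are an interval $J=(-r,r)$ and a number $b>0$ such that $\varphi(t)=\psi_u(\gamma(t))$ is strictly monotone on $J$ and
\begin{equation}\label{lower}
q(\gamma(t))\,\big|\psi_u'(\gamma(t))z\big|\geq b\qquad\text{for } t\in J.
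\end{equation}
The set $\varphi(J)$ is an open subinterval of $(0,1)$. Denote its length by $\ell$.

The form $Q_{n,j}$ is negative on the non-zero vectors of $E\cap\ker u_n$. Its restriction to $E$ is therefore a non-zero quadratic form, and it vanishes on at most two lines through the origin. Hence the set
$$Z_n=\{t\in J:\ Q_{n,j}(\gamma(t))=0\text{ for some } j\}$$
has at most $2\cdot n!$ elements. For $t\in J\setminus Z_n$ the function $s\mapsto p_n(\gamma(t)+sz)$ is differentiable at $0$, with derivative
\begin{equation}\label{beta}
\beta_n(t)=\frac1{n!}\sum_{j=1}^{n!}\Big(\frac j{n!}\,q'(\gamma(t))z+\mathbf 1_{\{Q_{n,j}(\gamma(t))>0\}}\,Q_{n,j}'(\gamma(t))z\Big).
\end{equation}
Each summand equals either $2u_n(\gamma(t))u_n(z)$ or $\frac{2j}{n!}\langle\gamma(t),z\rangle$. Thus $|\beta_n|\leq M$, where $M=2\|z\|\sup_{t\in J}\|\gamma(t)\|$. The function $\beta_n$ has one-sided limits at every $\tau\in J$. Its jump $\Delta_n(\tau)=\beta_n(\tau+)-\beta_n(\tau-)$ satisfies $|\Delta_n(\tau)|\leq2M$, and it vanishes for $\tau\notin Z_n$.

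Let $\alpha(t)$ be the derivative of $\|\cdot\|^2$ at $\gamma(t)$ in the direction $z$. A differentiable convex function on the finite-dimensional space $E\oplus\R z$ is of class $C^1$, so $\alpha$ is continuous. For fixed $t$, the functions $s\mapsto p_n(\gamma(t)+sz)$ have a common Lipschitz constant on $[-1,1]$, which allows us to differentiate the series defining $p$ term by term. Since $s\mapsto F(\gamma(t)+sz)$ has a minimum at $0$, we obtain
$$\alpha(t)+\sum_{m=1}^\infty\eps_m\beta_m(t)=0\qquad\text{for } t\in J\setminus\bigcup_m Z_m .$$
The series converges uniformly and the excluded set is countable. Taking one-sided limits along its complement gives
\begin{equation}\label{jumps}
\sum_{m=1}^\infty\eps_m\Delta_m(\tau)=0\qquad\text{for every }\tau\in J.
\end{equation}

Now let $n\geq 2$ be such that $u_n=u$. Then $Q_{n,j}=q\cdot(\psi_u-j/n!)$ away from the origin, so $Z_n$ consists of the points at which $\varphi$ takes one of the values $j/n!$. Consequently
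$$|Z_n|\geq\ell\, n!-1,\qquad\text{whereas}\qquad|Z_1\cup\dots\cup Z_{n-1}|\leq2\sum_{m<n}m!\leq4(n-1)! .$$
If $n$ is large, we can therefore choose $\tau\in Z_n\setminus(Z_1\cup\dots\cup Z_{n-1})$. There is exactly one $j$ with $Q_{n,j}(\gamma(\tau))=0$. For this $j$ the function $Q_{n,j}\circ\gamma$ changes sign at $\tau$, and
$$Q_{n,j}'(\gamma(\tau))z=q(\gamma(\tau))\,\psi_u'(\gamma(\tau))z .$$
By \eqref{lower} and \eqref{beta} we get $|\Delta_n(\tau)|\geq b/n!$. On the other hand, $\Delta_m(\tau)=0$ for $m<n$. Hence \eqref{jumps} and \eqref{tail} yield
$$\frac{\eps_n b}{n!}\leq2M\sum_{m>n}\eps_m\leq\frac{4M\eps_n}{(n+1)!}.$$
Thus $b\leq4M/(n+1)$ for infinitely many $n$, which contradicts $b>0$.
\end{proof}

It remains to smooth the given norm before applying the last lemma.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\eta>0$ and let $(x_k)_{k\geq1}$ be dense in the unit ball of $X$. The formula
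$$f\mapsto\|f\|+\eta\Big(\sum_{k=1}^\infty2^{-k}f(x_k)^2\Big)^{1/2}$$
defines a strictly convex, weak$^*$ lower semicontinuous, equivalent norm on $X^*$. It is therefore dual to a G\^ateaux differentiable norm $\|\cdot\|_1$ on $X$ (see \cite[Chapter~II]{dgz}), and $(1+\eta)^{-1}\|x\|\leq\|x\|_1\leq\|x\|$. Since $X$ is separable, countably many functionals separate its points. Lemma~\ref{lemcorner}, applied to $(1+\eta)\|\cdot\|_1$, gives a hereditarily shady norm between $\|\cdot\|$ and $(1+\eta)^{3/2}\|\cdot\|$. For small $\eta$ it is $\eps$-close to $\|\cdot\|$.

The assertion about contractions follows from Lemma~\ref{lemfix}. If a subspace of dimension at least three had a monotone basis, its second partial sum projection would contradict this assertion.
\end{proof}

\section{Proof of Theorem \ref{thmquot}}\label{secquot}

Passing to a quotient may smooth out corners, so the previous construction is not suitable here. We work instead with second derivatives. The first lemma translates a norm-one projection inside a quotient into an identity along a curve in the space itself. In this section $H=\ell_2$, and $|\cdot|$ is the Euclidean norm.

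\begin{lem}\label{lemcurve}
Let $F$ be the square of an equivalent norm on $H$. Assume that $F$ is of class $C^2$ on $H\setminus\{0\}$ and that $F''(x)(h,h)\geq\eta|h|^2$ for some $\eta>0$ and all $x\neq0$, $h\in H$. If some quotient of $(H,F^{1/2})$ is not hereditarily shady, then there are a $C^1$ curve $\gamma:\R\to H\setminus\{0\}$ and a vector $w\in H$ such that $\gamma(0),\gamma'(0),w$ are linearly independent and
\begin{equation}\label{hess}
\big(F''(\gamma(t))-F''(\gamma(0))\big)(\gamma'(t),w)=0\qquad\text{for all } t\in\R.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $H/G$ is not hereditarily shady. By \eqref{orth2} there are $x,y,z\in H$, linearly independent modulo $G$, such that
$$\inf_{g\in G}F(x+ty+g)=\inf_{g\in G+\R z}F(x+ty+g)\qquad\text{for all } t\in\R.$$
By reflexivity and strict convexity, $F$ attains its minimum on $x+ty+G$ at a unique point $\gamma(t)\neq0$. This is the only point of $x+ty+G$ at which $F'$ vanishes on $G$. The map
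$$\R\times G\ni(t,g)\longmapsto F'(x+ty+g)|_G\in G^*$$
is of class $C^1$, and its derivative in $g$ is invertible by the lower bound on $F''$. The implicit function theorem shows that $\gamma$ is of class $C^1$. Clearly $\gamma'(t)\in y+G$.

The point $\gamma(t)$ also minimizes $F$ on $x+ty+G+\R z$, so $F'(\gamma(t))$ vanishes on $G+\R z$. Write $B_t=F''(\gamma(t))$. Differentiation in $t$ gives
\begin{equation}\label{diff}
B_t(\gamma'(t),h)=0\qquad\text{for all } h\in G+\R z .
\end{equation}
Since $B_0$ is an equivalent inner product on $H$, there is $w\in z+G$ which is $B_0$-orthogonal to $G$. As $\gamma'(t)-\gamma'(0)\in G$, we have
$$B_0(\gamma'(t),w)=B_0(\gamma'(0),w)=0 .$$
Together with \eqref{diff} for $h=w$, this proves \eqref{hess}. The vectors $\gamma(0),\gamma'(0),w$ are congruent to $x,y,z$ modulo $G$, so they are linearly independent.
\end{proof}

We now construct a function whose second derivative oscillates too much to satisfy \eqref{hess}. To start from an arbitrary norm we use a theorem of Deville, Fonf and H\'ajek \cite{dfh}: every equivalent norm on $\ell_2$ can be approximated, uniformly on bounded sets, by equivalent norms which are real analytic away from the origin.

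\begin{proof}[Proof of Theorem \ref{thmquot}]
We identify $X$ with $H$ equipped with an equivalent norm. By the theorem just quoted, we may assume that this norm $\|\cdot\|$ is of class $C^3$ on $H\setminus\{0\}$. Apply Lemma~\ref{lemtest} to $(H,|\cdot|)$ and its coordinate functionals, so that $q(x)=|x|^2$. Write $\psi_n=\psi_{u_n}$. Let $\lambda_1=1$ and $\lambda_n=(n+1)!\,\lambda_{n-1}$ for $n\geq2$, and define
$$f_n(x)=\lambda_n^{-2}\,|x|^2\cos\big(\lambda_n\psi_n(x)\big),\qquad f_n(0)=0 .$$
For $k\leq3$, the $k$-th derivative of $\psi_n$ at $x$ is bounded by an absolute constant times $|x|^{-k}$. Hence there is an absolute constant $C\geq1$ such that, for $x\neq0$,
\begin{equation}\label{second}
f_n''(x)=-|x|^2\cos\big(\lambda_n\psi_n(x)\big)\,\psi_n'(x)\otimes\psi_n'(x)+R_n(x)
\end{equation}
and
\begin{equation}\label{bounds}
\|R_n(x)\|\leq\frac C{\lambda_n},\qquad\|f_n''(x)\|\leq C,\qquad\|f_n'''(x)\|\leq\frac{C\lambda_n}{|x|}.
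\end{equation}
Here the norms of multilinear forms are taken with respect to $|\cdot|$. Put $\eps_n=1/(2C\,n!)$ and
$$W(x)=|x|^2+\sum_{n=1}^\infty\eps_nf_n(x).$$
The function $W$ is even, $2$-homogeneous, continuous, and of class $C^2$ on $H\setminus\{0\}$. Since $C\sum_n\eps_n\leq1$, we have $|h|^2\leq W''(x)(h,h)\leq3|h|^2$. In particular $\frac12|x|^2\leq W(x)\leq\frac32|x|^2$. Moreover, $W-\frac12|\cdot|^2$ is convex on every line missing the origin, and hence on $H$ by continuity.

For $\eta>0$ let $F(x)=\|x\|^2+\eta W(x)$. Then $F^{1/2}$ is a norm of class $C^2$ away from the origin, and it is $\eps$-close to $\|\cdot\|$ if $\eta$ is small. It is uniformly convex, because
$$F\Big(\frac{x+y}2\Big)\leq\frac{F(x)+F(y)}2-\frac\eta8\,|x-y|^2 .$$

Suppose that some quotient is not hereditarily shady, and let $\gamma$ and $w$ be given by Lemma~\ref{lemcurve}. By Lemma~\ref{lemtest} there is a functional $u$, equal to $u_n$ for all $n$ in an infinite set $\mathcal N$, such that
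$$a=\psi_u'(\gamma(0))\gamma'(0)\neq0\qquad\text{and}\qquad b=\psi_u'(\gamma(0))w\neq0 .$$
Passing to an infinite subset of $\mathcal N$, we may assume that $\lambda_n\psi_u(\gamma(0))$ converges modulo $2\pi$ to some $\theta$. Fix $s\in\R$ with $\cos(\theta+as)\neq\cos\theta$, and put $t_n=s/\lambda_n$.

We estimate the contributions to $F''(\gamma(t_n))-F''(\gamma(0))$ as $n\to\infty$ in $\mathcal N$. Note that $|\gamma(t_n)-\gamma(0)|=O(1/\lambda_n)$ and $\gamma(0)\neq0$. By the last bound in \eqref{bounds}, the function $\|\cdot\|^2$ and the terms with indices $m<n$ contribute together
$$O(\lambda_{n-1}/\lambda_n)=O\big(1/(n+1)!\big)=o(\eps_n).$$
The terms with $m>n$ contribute at most $2C\eta\sum_{m>n}\eps_m=o(\eps_n)$. For the $n$-th term we use \eqref{second}, the bound on $R_n$, and the expansion
$$\lambda_n\psi_u(\gamma(t_n))=\lambda_n\psi_u(\gamma(0))+as+o(1).$$
Since $\gamma'(t_n)\to\gamma'(0)$, we conclude that
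$$\frac{\big(F''(\gamma(t_n))-F''(\gamma(0))\big)(\gamma'(t_n),w)}{\eta\,\eps_n}\longrightarrow-|\gamma(0)|^2\,ab\,\big(\cos(\theta+as)-\cos\theta\big).$$
The limit is non-zero, which contradicts \eqref{hess}.
\end{proof}

\section{Proof of Theorem \ref{thmrefl}}\label{secrefl}

Part (a) will follow by the compactness argument of \cite[Lemma~2.1]{kobos}, with the weak topology in place of the norm topology. The link between such Korovkin-type statements and norm-one projections is classical; see \cite{calvert}.

For part (b) the Ces\`aro means are replaced by their non-linear counterpart. A set $K\subseteq Y$ is a \emph{nonexpansive retract} of $Y$ if there is a $1$-Lipschitz map $R:Y\to K$ which is the identity on $K$. Bruck \cite{bruck} proved that if $Y$ is reflexive and strictly convex, and $T:Y\to Y$ is a $1$-Lipschitz map with a fixed point, then $\fix(T)$ is a nonexpansive retract of $Y$. We therefore need to know that there are few such retracts. For the relation between fixed point sets and norm-one projections in finite dimensions, see Gruber \cite{gruber}.

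\begin{lem}\label{lemretract}
Let $Y$ be a reflexive, hereditarily shady space with $\dim Y\geq3$. Then every closed convex nonexpansive retract of $Y$ is either contained in an affine line or equal to $Y$.
\end{lem}

\begin{proof}
Call $K\subseteq Y$ \emph{admissible} if it is a closed convex nonexpansive retract, is not contained in an affine line, and is different from $Y$. Suppose that $K$ is admissible, with retraction $R$. By the Bishop--Phelps theorem \cite{bishopphelps}, the support points of $K$, that is, the points where some non-zero functional attains its supremum over $K$, are dense in the boundary of $K$.

We claim that for each support point $k$ the tangent cone
$$K_k=\overline{\bigcup_{n\geq1}n(K-k)}$$
is admissible. The union is increasing, so $K_k$ is a closed convex cone. It contains $K-k$ and lies in a half-space. The maps $R_n(y)=n\big(R(k+y/n)-k\big)$ are $1$-Lipschitz, vanish at $0$, take values in $K_k$, and fix $n(K-k)$ pointwise. Their pointwise weak limit along a free ultrafilter is thus a $1$-Lipschitz retraction onto $K_k$. This proves the claim.

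We may now assume that $K$ is a cone. Let $L=K\cap(-K)$ be the largest subspace contained in $K$, and suppose that $\dim L\leq1$. Then $Y\setminus L$ is connected and meets both $K$ and its complement. Hence it contains a boundary point of $K$ and, being open, also a support point $k$. The admissible cone $K_k=\overline{K+\R k}$ contains the larger subspace $L+\R k$. After at most two such steps we obtain an admissible cone, still denoted by $K$, which contains a plane $E$.

Let $R$ be a $1$-Lipschitz retraction onto this cone. Take $y\notin K$ and put $z=y-Ry\neq0$. For $e\in E$ we have $Ry-e\in K$, and so
$$\|e\|=\|Ry-R(Ry-e)\|\leq\|y-(Ry-e)\|=\|e+z\| .$$
This contradicts Lemma~\ref{lemfix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrefl}]
Every separable space has an equivalent norm $\|\cdot\|_2$ which is both G\^ateaux differentiable and locally uniformly rotund \cite[Chapter~II]{dgz}. In the proof of Theorem~\ref{thmmain} replace $\|\cdot\|_1$ by $(\|\cdot\|_1^2+\eta\|\cdot\|_2^2)^{1/2}$. For small $\eta$ the resulting hereditarily shady norm is still $\eps$-close to the given one. It is also locally uniformly rotund, since this property is preserved when a non-negative, even, continuous, convex $2$-homogeneous function is added to the square of a norm. From now on $\|\cdot\|$ denotes this norm.

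Let $(T_n)$ be as in (a). The pointwise weak limit of $(T_n)$ along any free ultrafilter is a contraction on $Y$ which fixes two linearly independent vectors. By Lemma~\ref{lemfix} it is the identity. Hence $T_ny\to y$ weakly for every $y\in Y$. Since $\limsup_n\|T_ny\|\leq\|y\|$, local uniform rotundity gives convergence in norm.

Let $T$ be as in (b). The set $\fix(T)$ is closed, and it is convex because the norm is strictly convex. By Bruck's theorem it is a nonexpansive retract of $Y$. It is not contained in a line, so Lemma~\ref{lemretract} gives $\fix(T)=Y$.
\end{proof}

\section{Concluding remarks}\label{secconcl}

Unlike the theorem of \cite{kobos}, our results cannot hold with a uniform gap. In a hereditarily shady space, compactness gives for each three-dimensional subspace $V$ a constant $c(V)>1$ which bounds from below the norms of all rank-two projections on $V$. If the space is infinite-dimensional, Mazur's theorem forces $\inf_Vc(V)=1$. We make no claim about the question at the end of \cite{kobos}, which asks for a dimension-free gap for projections defined on the whole space.

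The countability assumption in Lemma~\ref{lemcorner} is necessary, by a well-known form of Mazur's argument (compare \cite[Chapter~4]{hmvz}). Suppose that no countable subset of $X^*$ separates the points of $X$, and that $x_1,\dots,x_n$ have been chosen. Their span is normed by countably many norm-one functionals, and we take for $x_{n+1}$ a non-zero vector in the common kernel. This produces an infinite monotone basic sequence, whichever equivalent norm is used. Together with Lemma~\ref{lemcorner}, it gives a complete answer for infinite-dimensional spaces with an equivalent G\^ateaux differentiable norm: \emph{such a space can be renormed to contain no infinite monotone basic sequence if and only if its dual is weak$^*$ separable.}

Differentiability of the initial norm was used to ensure that all corners along a plane are the ones we created. Some spaces with weak$^*$ separable dual, such as $\ell_\infty$, have no equivalent G\^ateaux differentiable norm, and our method says nothing about them.

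\begin{question}
Does $\ell_\infty$ contain an infinite monotone basic sequence under every equivalent norm?
\end{question}

Finally, applying Theorem~\ref{thmmain} to the dual shows that every separable reflexive space has an equivalent norm in which no quotient of dimension at least three has a monotone basis. The simultaneous treatment of subspaces and quotients in Theorem~\ref{thmquot} relies on a positive definite second derivative, and so it is confined to spaces isomorphic to Hilbert space. We do not know whether every separable reflexive space can be renormed so that all its quotients are hereditarily shady.

\end{document}
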